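# Maximally recoverable tensor codes with one column parity have field size $n^{\Theta(mb)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q(m,n,b)$ be the least field size of a maximally recoverable code for the topology $T_{m\times n}(1,b,0)$. Kong, Ma and Ge proved that it is polynomial in $n$ for fixed $m,b$. The best general bounds since then place the exponent between $b-1$ and $b(m-1)$. We prove, for fixed $m\ge3$ and $b\ge2$,
$$\Omega\big(n^{\max\{m+b-4,\ m(b-1)/18\}}\big)\ \le\ q(m,n,b)\ \le\ O\big(n^{b(m-1)-1}/\log n\big).$$
This improves both bounds and determines the exponent up to an absolute constant factor. It also answers a question of Brakensiek, Dhar and Gopi on higher order MDS codes.

## 1. Introduction

A code for $T_{m\times n}(1,b,0)$ consists of the $m\times n$ arrays whose columns satisfy one fixed parity check and whose rows satisfy $b$ fixed parity checks. It is *maximally recoverable* (MR) if it corrects every erasure pattern that some such code of the same characteristic corrects [2].

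Let $C$ be an $[n,k]$ code with generator matrix $G$, and let $G_Z$ be the span of the columns indexed by $Z$. The code is *MDS($m$)* if $\dim(G_{Z_1}\cap\dots\cap G_{Z_m})$ always has the same value as for a generic matrix [3]; see also [10]. Such a code is MDS, and is MDS($m'$) for every $m'\le m$.

The tensor product of a length-$m$ parity code with $C$ is MR if and only if $C$ is MDS($m$) [3]. So $q(m,n,b)$ is the least field size of an $[n,n-b]$ MDS($m$) code.

### Previous results

**Upper bounds.** Kong, Ma and Ge [1] proved $q(m,n,b)=O(n^{2b(m-1)})$, and $O(n^5/\log n)$ for $(m,b)=(4,2),(3,3)$. The best general bound is $O(n^{b(m-1)})$, due to Brakensiek, Gopi and Makam [3]; see the survey [6], and [7] for refinements in some ranges. Brakensiek, Dhar and Gopi [5] obtained $O(n^3)$ for $(m,b)=(3,3)$ and $O(n^7)$ for $(3,4)$. The first of these constructions was recently refined in [8, 9].

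**Lower bounds.** The bound $\Omega(n^2)$ for $(m,b)=(4,2)$ is in [1], and $\Omega(n^{\min(m,b)-1})$ is in [3]. The best general bound, valid for $m\ge3$, is
$$q(m,n,b)\ge\binom{n-2}{b-1}-1 \qquad [5].$$
It does not grow with $m$. The first open question in [5] asks whether $[n,k]$ MDS($m$) codes require fields of size $n^{\Omega(mk)}$.

### New results

**Theorem 1.** For every $m\ge3$ there is $c_m>0$ with the following property. If $b\ge2$, $n\ge3m$, and an $[n,n-b]$ MDS($m$) code over $\mathbb F_q$ exists, then
$$q\ \ge\ c_m\binom{n-3m}{b-1}^{m/18}.$$

**Theorem 2.** For fixed $m\ge3$ and $b\ge2$, we have $q(m,n,b)=\Omega(n^{m+b-4})$.

**Theorem 3.** For $m\ge3$ and $b\ge2$ there is $C_{m,b}$ such that an MR code for $T_{m\times n}(1,b,0)$ exists over every finite field of size $q\ge C_{m,b}\,n^{b(m-1)-1}/\log n$.

Theorem 1 is the main result. Theorem 2 is stronger when $m$ or $b$ is small, and it improves the known exponent for all $m\ge4$, $b\ge2$ except $(4,2)$. Theorem 3 extends the hypergraph method of [1] to all parameters. It saves a factor $n\log n$ over the general upper bound, but gives nothing new when $b(m-1)\le6$. The exact exponent remains open.

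**Corollary.** Fix $m\ge3$ and let $n\to\infty$. The least field size of an $[n,k]$ MDS($m$) code is

1. $n^{\Theta(mb)}$ if $b=n-k\ge2$ is fixed;
2. $n^{\Theta(mk)}$ if $k\ge m$ is fixed;
3. $2^{\Theta(mn)}$ if $k/n\to\rho\in(0,1)$.

The implied constants are absolute in 1 and 2, and depend only on $\rho$ in 3.

*Proof.* The upper bounds are known [3, 4]. The lower bounds in 1 and 3 follow directly from Theorem 1. For 2 with $k\ge18$, apply Theorem 1 with $m'=\min(m,\lfloor k/6\rfloor)\ge m/8$. The binomial coefficient is then $\binom{n-3m'}{k-3m'+1}=\Omega(n^{k/2})$. For $k<18$ use [5]. ∎

Part 2 answers the question of [5]. The restriction $m\le k$ is necessary, because MDS($k$) implies MDS($m$) for all $m$ [7].

## 2. Sparse linear systems

In Sections 2, 4 and 5, $C$ is an $[n,k]$ MDS($m$) code over $\mathbb F=\mathbb F_q$, with $m\ge3$ and $b=n-k\ge2$. Its parity check matrix has columns $h_1,\dots,h_n\in\mathbb F^b$. Any $b$ of these are independent.

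We use the following result of [4], in the form stated in [5, Section 2].

**Fact.** Let $C$ be MDS($\ell$). Let $Z_1,\dots,Z_\ell\subseteq[n]$ have sizes at most $k$, with total $(\ell-1)k$. Suppose that
$$\sum_{j=1}^s\Big|\bigcap_{i\in I_j}Z_i\Big|\le(s-1)k$$
for every partition $I_1,\dots,I_s$ of $[\ell]$. Then $\bigcap_iG_{Z_i}=0$.

For each set $T$ of $b+1$ coordinates, let $w_T\in C$ be a codeword with support $T$. It is unique up to a scalar.

**Lemma 4.** Let $R\subseteq[n]$ have size $t\le m-1$, and let $T_1,\dots,T_t\subseteq[n]$ have size $b+1$. Suppose that every nonempty $I\subseteq[t]$ satisfies
$$\text{(i)}\quad \Big|R\cap\bigcup_{i\in I}T_i\Big|\ge|I|,\qquad\qquad \text{(ii)}\quad \Big|\bigcup_{i\in I}T_i\Big|\ge b+|I|.$$
Then the system $\sum_{r\in R}w_{T_i}(r)\,y_r=0$ $(1\le i\le t)$ has only the zero solution.

*Proof.* Condition (ii) gives $t\le k$. Put $Z_0=R$ and $Z_i=[n]\setminus T_i$. These $t+1$ sets have total size $t+t(k-1)=tk$.

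Consider a partition of $\{0,\dots,t\}$ into $s$ parts. By (i), the part $\{0\}\cup I$ contributes at most $t-|I|$ to the sum in the Fact. By (ii), each other part $I$ contributes at most $k-|I|$. The sum is therefore at most $(s-1)k$, so $\bigcap_{i=0}^tG_{Z_i}=0$.

Write $w_{T_i}=u_i^{\mathsf T}G$. Then $G_{Z_i}=u_i^\perp$. If $y$ is a solution, extended by zero outside $R$, then $Gy$ lies in every $G_{Z_i}$. Hence $Gy=0$, and $y=0$ because $t\le k$. ∎

For a $(b-1)$-set $A$ and distinct $r,s\notin A$, put
$$f_A(r)=\det(h_A,h_r)\ne0,\qquad x_A(r,s)=f_A(s)/f_A(r).$$
Let $T=A\cup\{r,s\}$. Applying $\det(h_A,\cdot)$ to $\sum_jw_T(j)h_j=0$ gives $w_T(r)f_A(r)+w_T(s)f_A(s)=0$. So when $T\cap R=\{r,s\}$, the equation belonging to $T$ is
$$y_s=x_A(r,s)\,y_r.$$

**Lemma 5.** Let $2\le t\le m-1$. Let $r_1,\dots,r_t$ be distinct, put $r_{t+1}=r_1$, and let $A_1,\dots,A_t$ be $(b-1)$-sets avoiding all the $r_i$. Then $\prod_ix_{A_i}(r_i,r_{i+1})=1$ if and only if all the $A_i$ are equal. In particular, $A\mapsto x_A(r,s)$ is injective.

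*Proof.* If the $A_i$ are equal, the product telescopes. Otherwise take $R=\{r_1,\dots,r_t\}$ and $T_i=A_i\cup\{r_i,r_{i+1}\}$. A proper nonempty $I$ covers at least $|I|+1$ elements of $R$ and at least $b-1$ others. The set $I=[t]$ covers $R$ and at least $b$ others. By Lemma 4 the cyclic system has no nonzero solution, so the product is not $1$. The case $t=2$ gives injectivity. ∎

The case $t=2$ is the argument of [5].

## 3. Two growth lemmas

The first lemma is the standard quotient-set argument of Bourgain–Katz–Tao [11] and Glibichuk–Konyagin [12]. We include its proof.

**Lemma 6.** For each $m$ there is $\Lambda$ with the following property. Suppose $Y\subseteq\mathbb F_q^*$ generates $\mathbb F_q$ as a field and $|Y|\ge\max(4,q^{1/m})$. Then every element of $\mathbb F_q$ is a signed sum of at most $\Lambda$ products, each of at most $\Lambda$ elements of $Y$.

*Proof.* Given $Z\subseteq\mathbb F_q$ with $|Z|\ge4$, let $D=\{u/v:u,v\in Z-Z,\ v\ne0\}$. We claim that some $\xi\in(D+1)\cup YD$ satisfies
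$$|Z+\xi Z|\ge\frac{q|Z|^2}{q+|Z|^2}.\tag{1}$$

If some such $\xi$ lies outside $D$, then $|Z+\xi Z|=|Z|^2$ and (1) holds.

Otherwise $D+1=D$, and $yD=D$ for all $y\in Y$. The additive group $\{z:D+z=D\}$ then contains $1$ and is closed under multiplication by $Y$. It is therefore all of $\mathbb F_q$, so $D=\mathbb F_q$. The equation $z_1+\xi z_2=z_3+\xi z_4$ has at most $q|Z|^2+|Z|^4$ solutions in $\mathbb F_q\times Z^4$. Averaging over $\xi$ and applying Cauchy–Schwarz gives (1).

Write $\xi=u/v$, with $0\ne v\in Z-Z$ and with $u$ in $(Z-Z)+(Z-Z)$ or in $Y(Z-Z)$. Replace $Z$ by $vZ+uZ$, and iterate this step starting from $Z=Y$.

While $|Z|^2\le q$, each step raises the size to at least $|Z|^2/2\ge|Z|^{3/2}$. So $|Z|^2>q$ after $O(\log m)$ steps. One more step gives $|Z|>q/2$, and then $Z+Z=\mathbb F_q$. Expanding the resulting expressions proves the lemma. ∎

Call a nonempty set $\Gamma\subseteq GL_3(\mathbb F_q)$ *$\Delta$-mixing* if every element of $SL_3(\mathbb F_q)$ is a product of at most $\Delta$ elements of $\Gamma^{-1}\Gamma$.

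The next lemma is the key step. It replaces Beck's theorem [13] on lines spanned by a point set, which fails over finite fields because of subplanes. The idea of exploiting near-equality in Cauchy–Schwarz was suggested by the bootstrapping argument in [14].

**Lemma 7.** Let $\Gamma$ be $\Delta$-mixing. Let $P,P'$ be sets of at least $N\ge2$ points in the projective plane over $\mathbb F_q$. Then for some $g\in\Gamma$, at least
$$10^{-7}\Delta^{-4}\min(N,q)^2$$
lines join a point of $P$ to a different point of $gP'$. The same holds with points and lines interchanged.

*Proof.* We may assume $|P|=|P'|=N$. For a set $Q$ of $N$ points, define a function on lines by
$$a_Q(\ell)=\sqrt{\frac{|\ell\cap Q|\,(|\ell\cap Q|-1)}{N(N-1)}}.$$
Two points lie on exactly one line, so $\|a_Q\|_2=1$. The group $GL_3$ acts isometrically on functions on lines, and $ga_Q=a_{gQ}$.

Let $\mathcal L_g$ be the set of joining lines, and put $\varepsilon=10^{-3}\Delta^{-2}$. If $|\mathcal L_g|\ge\varepsilon^2N(N-1)$ for some $g$, we are done. Assume this fails for every $g\in\Gamma$.

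Fix $g$. For $\ell\in\mathcal L_g$ write $|\ell\cap P|=1+i_\ell$ and $|\ell\cap gP'|=1+j_\ell$. Since $\sum i_\ell^2\le N(N-1)$, Cauchy–Schwarz gives $\sum i_\ell\le\varepsilon N(N-1)$. The same holds for $\sum j_\ell$. Counting pairs of distinct points in $P\times gP'$ gives
$$N(N-1)\le\sum_{\ell\in\mathcal L_g}(1+i_\ell)(1+j_\ell)\le\sum_{\ell\in\mathcal L_g}i_\ell j_\ell+3\varepsilon N(N-1).$$
Consequently
$$\sum_{\ell\in\mathcal L_g}a_P(\ell)\,a_{gP'}(\ell)\ge1-3\varepsilon.\tag{2}$$

It follows that $\|a_P-ga_{P'}\|_2\le\sqrt{6\varepsilon}$ for every $g\in\Gamma$. So each element of $\Gamma^{-1}\Gamma$ moves $a_{P'}$ by at most $2\sqrt{6\varepsilon}$. Each element of $SL_3$ therefore moves it by at most $2\Delta\sqrt{6\varepsilon}<0.16$.

Let $\bar a$ be the average of $\gamma a_{P'}$ over $\gamma\in SL_3$. It has norm at most $1$, and it is constant because $SL_3$ is transitive on lines. Moreover,
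$$\|a_{gP'}-\bar a\|_2=\|a_{P'}-\bar a\|_2<0.16.$$
By (2), the restriction of $a_{gP'}$ to $\mathcal L_g$ has norm at least $0.997$. So the restriction of $\bar a$ to $\mathcal L_g$ has norm at least $0.8$. Hence $|\mathcal L_g|\ge0.64(q^2+q+1)$, which suffices.

The proof of the dual statement is identical. ∎

## 4. Proof of Theorem 1

We build linear systems to which Lemma 4 applies, and whose solutions describe many different points or lines of a plane. Merging two systems roughly doubles the number of equations. By Lemma 7, it also squares the number of points or lines described. If $q$ is too small, a point and a line obtained in this way must be incident, which contradicts Lemma 4.

Put $M=\binom{n-3m}{b-1}$. Lemma 5 gives $q>M$, which settles the case $m\le18$. So assume $m>18$. By taking $c_m$ small, we may also assume that $M$ is sufficiently large in terms of $m$.

### 4.1 Choosing the field

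Row operations and column scalings preserve the MDS($m$) property. Use them to arrange that $h_1,\dots,h_b$ are the unit vectors, $h_{b+1}=(1,\dots,1)^{\mathsf T}$, and $h_j(1)=1$ for all $j>b$.

Replace $\mathbb F$ by the subfield generated by the entries of the $h_j$. This changes no ranks and does not increase $q$. We may assume $q<M^m$, since otherwise we are done.

Let $S_0=[n-3m+2]$, which contains $[b+1]$. By the injectivity in Lemma 5, the entries of the columns in $S_0$ generate a field with more than $M$ elements. So $\mathbb F$ has degree less than $m$ over that field. Adding at most $\log_2m\le m-2$ indices gives a set $S\supseteq S_0$ whose columns have entries generating $\mathbb F$, with $|S|\le n-2m$.

Call the indices outside $S$ *labels*. There are at least $2m$ of them. For distinct labels $r,s$, put
$$X_{rs}=\{x_A(r,s):A\subseteq S,\ |A|=b-1\},\qquad Y_{rs}=\{x/x':x,x'\in X_{rs}\}.$$
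Both sets have at least $M>q^{1/m}$ elements.

**Claim.** $Y_{rs}$ generates $\mathbb F$.

*Proof.* Let $K$ be the field it generates. Taking $A=[b]\setminus\{i\}$ shows that $\sigma_i=h_s(i)/h_r(i)$ lies in $X_{rs}$.

Now let $2\le i\le b$ and $j\in S\setminus[b]$, and take $A=([b]\setminus\{1,i\})\cup\{j\}$. The functional $v\mapsto h_j(i)v_1-v_i$ vanishes on the columns in $A$. Therefore
$$x:=x_A(r,s)=\frac{u\sigma_1-\sigma_i}{u-1},\qquad\text{where } u=h_j(i)\,\frac{h_r(1)}{h_r(i)}.$$
By injectivity $x\ne\sigma_1$. Hence $u=(x-\sigma_i)/(x-\sigma_1)$, and dividing numerator and denominator by $\sigma_1$ shows that $u\in K$.

The choice $j=b+1$ gives $h_r(1)/h_r(i)\in K$. It follows that every $h_j(i)$ with $j\in S$ lies in $K$, so $K=\mathbb F$. ∎

Thus Lemma 6 applies to every $Y_{rs}$.

### 4.2 Gadgets

Fix $B\subseteq S$ with $|B|=b-2$. Some labels will serve as *variables*, and these will form the set $R$ of Lemma 4. We use three kinds of equation.

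- **Scaling.** For variables $r,s$, take $T=A\cup\{r,s\}$ with $A\subseteq S$. The equation is $y_s=xy_r$, and we may choose any $x\in X_{rs}$.
- **Addition.** For variables $r,s,u$, take $T=B\cup\{r,s,u\}$. The equation is $y_u=\alpha y_r+\beta y_s$.
- **Link.** Take $T=B\cup\{r,s,u\}$, where $r,s$ are variables and $u$ is a non-variable label used nowhere else. The equation is $\alpha y_r+\beta y_s=0$.

In additions and links, $\alpha$ and $\beta$ are nonzero and are determined by the labels. We have no other control over them.

For $d\in\{1,2\}$, a *$d$-gadget* is a system of such equations with an ordered triple of distinct variables, called *ports*, satisfying two conditions.

- **(a)** For every set $W$ of $d$ ports, the equations can be matched bijectively to the variables outside $W$, each equation to a variable it contains.
- **(b)** The equations can be ordered so that each uses a label absent from all earlier ones.

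A $d$-gadget *realizes* a $d$-dimensional subspace $V\subseteq\mathbb F^3$ if, for some choice of its scaling coefficients, every vector of $V$ is the port triple of a solution. Thus 1-gadgets realize projective points and 2-gadgets realize projective lines.

**Lemma 8.** Suppose two $d$-gadgets on disjoint sets of labels each realize at least $N\ge2$ subspaces. Using any four fresh labels and four more equations, one can merge them into a $(3-d)$-gadget realizing at least $c\min(N,q)^2$ subspaces. Here $c>0$ depends only on $m$.

*Proof.* Write the two port triples as $y=(y_1,y_2,y_3)$ and $y'=(y_1',y_2',y_3')$. Call the fresh labels, and the corresponding variables where needed, $z,u_1,u_2,u_3$.

*Step 1: twist the second gadget.* Choose $i\in[3]$. Add either a scaling $z=xy_i'$ or an addition $z=\alpha y_i'+\beta y_j'$ with $j\ne i$. Replace the port $y_i'$ by $z$. The new port triple is $y''=\tau y'$ for some $\tau\in GL_3(\mathbb F)$.

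Condition (a) is preserved. If $z\notin W$, match the new equation to $z$. If $z\in W$, match it to $y_i'$ and use the old matching for $(W\setminus\{z\})\cup\{y_i'\}$.

*Step 2: connect the gadgets.* If $d=1$, add the three additions $u_l=\alpha_ly_l+\beta_ly_l''$, and take $u=(u_1,u_2,u_3)$ as the ports. By symmetry it suffices to check (a) for $W=\{u_1,u_2\}$. Match the three additions to $y_1,y_2'',u_3$. Then use the old matchings that omit $\{y_1\}$ and $\{y_2''\}$.

If $d=2$, add the three links $\alpha_ly_l+\beta_ly_l''=0$, with $u_l$ as the non-variable labels, and take $y$ as the ports. It suffices to check (a) for $W=\{y_1\}$. Match the three links to $y_1'',y_2,y_3''$. Then use the old matchings that omit $\{y_1,y_2\}$ and $\{y_1'',y_3''\}$.

Condition (b) holds in both cases, because each new equation uses a fresh label.

*Step 3: identify the realized subspaces.* Put $D_\alpha=\operatorname{diag}(\alpha_l)$, $D_\beta=\operatorname{diag}(\beta_l)$ and $g=-D_\alpha^{-1}D_\beta\tau$.

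If $d=1$, the connecting equations say $u=D_\alpha(y-gy')$. So if the original gadgets realize points $p,p'$ with $p\ne gp'$, the new gadget realizes the image under $D_\alpha$ of the line joining $p$ and $gp'$.

If $d=2$, they say $y=gy'$. So if the original gadgets realize lines $\ell,\ell'$ with $\ell\ne g\ell'$, the new gadget realizes the point $\ell\cap g\ell'$.

Let $\Gamma$ be the set of matrices $g$ arising from all choices in Step 1. By Lemma 7, it remains to show that $\Gamma$ is $O_m(1)$-mixing.

*Step 4: mixing.* Fix $i$. The matrices $D_\alpha,D_\beta$ depend only on the port labels, so they are the same for all twists at position $i$. Hence $\Gamma^{-1}\Gamma$ contains $\tau^{-1}\tau'$ for any two such twists $\tau,\tau'$.

Let $\delta(\eta)$ be the matrix that multiplies coordinate $i$ by $\eta$. Let $Y$ be the set $Y_{rs}$ for the labels of $y_i'$ and $z$. Comparing two scalings gives $\delta(\eta)\in\Gamma^{-1}\Gamma$ for all $\eta\in Y$.

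Comparing a scaling with an addition gives, for each $j\ne i$, an element $\omega\in\Gamma^{-1}\Gamma$ that replaces $v_i$ by $\alpha'v_i+\beta'v_j$ and fixes the other coordinates. Here $\alpha'\beta'\ne0$. Note also that $\Gamma^{-1}\Gamma$ is closed under inversion.

Let $e_{ij}(\lambda)$ be the elementary matrix that adds $\lambda v_j$ to $v_i$. Fix $\eta_0\in Y\setminus\{1\}$. Then
$$\delta(\eta_0)\,\omega\,\delta(\eta_0)^{-1}\omega^{-1}=e_{ij}(\lambda_0),\qquad\lambda_0=(\eta_0-1)\beta'\ne0.$$
We also have
$$\delta(\eta)e_{ij}(\lambda)\delta(\eta)^{-1}=e_{ij}(\eta\lambda),\qquad e_{ij}(\lambda)e_{ij}(\lambda')^{\pm1}=e_{ij}(\lambda\pm\lambda').$$
Applying Lemma 6 to $\lambda/\lambda_0$ shows that every $e_{ij}(\lambda)$ is a product of $O_m(1)$ elements of $\Gamma^{-1}\Gamma$. This holds for all $i\ne j$. By Gaussian elimination, every element of $SL_3(\mathbb F)$ is a product of a bounded number of elementary matrices. ∎

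### 4.3 Completing the proof

The two scalings $y_2=xy_1$ and $y_3=x'y_1$ form a 1-gadget on any three labels. It realizes at least $M^2$ points $(1:x:x')$. Call this a gadget of level 1.

A gadget of level $j+1$ is obtained by applying Lemma 8 to two gadgets of level $j$ on disjoint labels. By induction, a gadget of level $j$ has $3\cdot2^j-4$ equations and can be built on any $7\cdot2^{j-1}-4$ labels. It realizes at least
$$c_{j,m}\min\big(M^{2^j},q^2\big)\tag{3}$$
subspaces, where $c_{j,m}>0$ depends only on $j$ and $m$. These are points for odd $j$ and lines for even $j$. The hypothesis $N\ge2$ holds at each level we use, because $q>M$ and $M$ is large.

Let $j\ge1$ be the largest integer with $9\cdot2^j-4\le m$. Then $2^j>m/18$. Take gadgets of levels $j$ and $j+1$ on disjoint labels. One of them has ports $y$ and realizes a set $P$ of points. The other has ports $y'$ and realizes a set $\mathcal L$ of lines.

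Add three links between $y_l$ and $y_l'$, for $l=1,2,3$. Together they say $y'=Dy$ for a fixed invertible diagonal matrix $D$. The resulting system has $9\cdot2^j-5\le m-1$ equations. It uses $21\cdot2^{j-1}-5\le2m$ labels, so enough labels are available.

We check the hypotheses of Lemma 4. Match the three links to $y_1,y_2',y_3'$ and apply (a) to both gadgets. This matches all equations bijectively to all variables, so the system is square and (i) holds.

The whole system also satisfies (b). In any subset of the equations, the first covers $b+1$ indices and each later one adds at least one more. So (ii) holds.

By Lemma 4, no choice of scaling coefficients admits a nonzero solution. Hence no point of $DP$ lies on a line of $\mathcal L$.

The incidence matrix of the projective plane has largest singular value $q+1$, and all its other singular values equal $\sqrt q$. The expander mixing lemma therefore gives
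$$\frac{(q+1)|P||\mathcal L|}{q^2+q+1}\le\sqrt{q|P||\mathcal L|},$$
so $|P||\mathcal L|\le4q^3$. With $Q=M^{2^j}$, the bound (3) now yields
$$\min(Q,q^2)\min(Q^2,q^2)=O_m(q^3).$$

If $Q\le q$, we are done. Otherwise $\min(Q,q^2)=O_m(q)$. Since $q$ is large in terms of $m$, this forces $Q=O_m(q)$. In both cases $q\ge c_mM^{m/18}$. ∎

## 5. Proof of Theorem 2

The case $m=3$ follows from the injectivity in Lemma 5. Let $t=m-1\ge3$, and let $n$ be large. We count closed walks and bound the degenerate ones, following the approach of Janzer [15] to rainbow cycles.

Partition $[n]$ into sets $U$ and $S$, with $|U|=\nu=\lfloor n/2\rfloor$. Put $M=\binom{|S|}{b-1}$, so that $M\ge\nu$.

Each $(b-1)$-set $A\subseteq S$ defines an equivalence relation on $U\times\mathbb F^*$:
$$(r,u)\sim_A(s,v)\iff u/f_A(r)=v/f_A(s).$$
Its $0/1$ matrix is positive semidefinite and has row sums $\nu$. Let $I+E$ be the average of these $M$ matrices. Then $E$ has the following properties.

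- It is symmetric, its eigenvalues are at least $-1$, and $\nu-1$ is an eigenvalue.
- Its entries vanish when $r=s$.
- By injectivity, every entry is $0$ or $1/M$. Hence $\operatorname{tr}E^2\le q\nu^2/M$.

The trace of $E^t$ is the total weight of the closed walks of length $t$. By Lemma 5, the walks whose $t$ first coordinates are distinct have total weight at most
$$q\nu^tM^{1-t}\le q\nu^2/M.$$

Let $\Pi_r$ be the coordinate projection onto $\{r\}\times\mathbb F^*$. Fix two positions of the walk that are $a$ steps apart, where $1\le a\le t-1$. The walks with equal first coordinates at these positions have total weight
$$W_a=\sum_{r\in U}\operatorname{tr}(\Pi_rE^a\Pi_rE^{t-a}).$$

Take the orthonormal basis consisting of the normalized characters of $\mathbb F^*$ on each fibre $\{r\}\times\mathbb F^*$. Since $E$ commutes with the action of $\mathbb F^*$, every $\Pi_rE^a\Pi_r$ is diagonal in this basis. Therefore
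$$W_a=\sum_\phi\langle E^a\phi,\phi\rangle\,\langle E^{t-a}\phi,\phi\rangle,$$
where $\phi$ runs over the basis.

Fix $\phi$ and put $\mu_i=\langle|E|^i\phi,\phi\rangle$, where $|E|=(E^2)^{1/2}$. The $\mu_i$ are the absolute moments of the spectral measure of $\phi$. Hence $|\langle E^i\phi,\phi\rangle|\le\mu_i$, and Hölder's inequality gives $\mu_a\mu_{t-a}\le\mu_1\mu_{t-1}$.

Every eigenvalue $\lambda$ satisfies $|\lambda|\le\lambda+2$, and $\langle E\phi,\phi\rangle=0$. So $\mu_1\le2$, and thus $W_a\le2\operatorname{tr}|E|^{t-1}$.

Summing over the $\binom t2$ pairs of positions gives
$$\sum_\lambda\psi(\lambda)\le q\nu^2/M,\qquad\psi(\lambda)=\lambda^t-t(t-1)|\lambda|^{t-1},$$
where $\lambda$ runs over the eigenvalues of $E$ with multiplicity.

Since $t\ge3$, there is a constant $C_t$ with $\psi(\lambda)\ge-C_t\lambda^2$ on $[-1,\infty)$. Separating the eigenvalue $\nu-1$, we obtain
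$$\psi(\nu-1)\le q\nu^2/M+C_t\operatorname{tr}E^2\le(1+C_t)\,q\nu^2/M.$$
The left side is $(1-o(1))\nu^t$. Hence $q=\Omega(M\nu^{t-2})=\Omega(n^{m+b-4})$. ∎

## 6. Proof of Theorem 3

Put $N=b(m-1)\ge4$. Implied constants in this section depend only on $m$ and $b$. We use the following theorem.

**Theorem (Duke, Lefmann and Rödl [16]).** Fix $N\ge3$ and let $d$ be sufficiently large. Suppose an $N$-uniform hypergraph on $v$ vertices has maximum degree at most $d$, and any two of its edges share at most one vertex. Then it has an independent set of size $\Omega_N\big(v(\log d/d)^{1/(N-1)}\big)$.

**Reduction to polynomials.** We follow [1]. Correcting a given pattern is a Zariski-open condition on the parity check coefficients. So every correctable pattern is corrected by a code whose column check has no zero coefficient. After scaling the rows of the array, we may take this check to be all-ones.

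If the row code is MDS, we can repair any column with one erasure and any row with at most $b$ erasures. It therefore suffices to correct those correctable patterns $E$ in which every nonempty column has at least two erasures and every nonempty row has at least $b+1$.

Suppose such a nonempty pattern meets $r$ rows and $s$ columns. The codewords supported on that rectangle form a space of dimension at least $(r-1)(s-b)$. Correctability thus gives
$$2s\le|E|\le rs-(r-1)(s-b)=s+b(r-1),$$
so $s\le N$.

Restrict the matrix of all parity checks to $E$. Since $E$ is correctable, some $|E|\times|E|$ minor is a nonzero polynomial, over the prime field, in the $s$ relevant columns $h_j$. The pattern is corrected whenever this polynomial does not vanish.

Together with the $b\times b$ determinant, these minors give a family $\mathcal F$ of $O(1)$ nonzero polynomials of degree $O(1)$, each in at most $N$ vector variables. The code is MR provided that no member of $\mathcal F$ vanishes on a tuple of columns with distinct indices.

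Enlarge $\mathcal F$ as follows. For each member $f$ with $N$ vector variables, and for each of those variables, view $f$ as a polynomial in the coordinates of that variable. Add one of its nonzero coefficients to $\mathcal F$, as a polynomial in the other $N-1$ vectors.

**Random choice.** Choose $v=\lceil q^{1/(N-5/4)}\rceil$ independent uniform vectors $h_1,\dots,h_v\in\mathbb F_q^b$. Put $d=v^{N-1}/q=\Theta(v^{1/4})$.

Call a set of indices *bad* if some member of $\mathcal F$ vanishes on some ordering of its vectors. Call a bad $N$-set an *edge* if it contains no smaller bad set. By the Schwartz–Zippel lemma, each set is bad with probability $O(1/q)$.

Now fix an $N$-set $e$ and an index $j\in e$, and condition on all vectors except $h_j$. If $e\setminus\{j\}$ is bad, then $e$ is not an edge. Otherwise, by the enlargement of $\mathcal F$, each relevant polynomial remains nonzero as a polynomial in $h_j$. So the conditional probability that $e$ is an edge is $O(1/q)$. Choosing $j\in e\setminus e'$ shows that two distinct $N$-sets $e,e'$ are both edges with probability $O(q^{-2})$.

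By Markov's inequality, some outcome has

- $O(d)$ bad sets of size less than $N$;
- $O(vd)$ edges;
- $O(v^{2N-2}/q^2)=O(v^{1/2})$ pairs of edges sharing at least two vertices.

Delete one vertex from each small bad set and from each such pair of edges. Also delete all vertices whose degree exceeds a sufficiently large constant times $d$. For large $q$, at least $v/2$ vertices remain.

The theorem of Duke, Lefmann and Rödl now gives an independent set of size
$$\Omega\big(v(\log d/d)^{1/(N-1)}\big)=\Omega\big((q\log q)^{1/(N-1)}\big).$$
It contains no bad set. If $q\ge C_{m,b}\,n^{N-1}/\log n$ with $C_{m,b}$ large enough, it has at least $n$ elements. Any $n$ of the corresponding vectors are the parity check columns of the required row code. ∎
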